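\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\res}{\upharpoonright}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Borel Degree Colorings for Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the Schreier graph of a free Borel action of a finitely generated, torsion-free, noncyclic nilpotent group has Borel edge chromatic number equal to its degree, for every finite generating set. Allowing torsion, we extend Weilacher's exact result for abelian groups to nilpotent groups, under a condition on generators of odd order. We also settle the case of bipartite Cayley graphs of finite extensions of $\Z$.
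\end{abstract}

\section{Introduction}

In \cite{W}, Weilacher used Borel asymptotic dimension to prove two theorems on edge colorings of Schreier graphs. The first gives a Borel coloring with one more color than the degree, provided the action has asymptotic separation index 1 and no generator has odd order. The second decides, for abelian groups, when the extra color is needed. The purpose of this paper is to remove the extra color for nilpotent groups.

A \textit{marked group} $(\Gamma,S)$ is a group with a finite symmetric generating set $S\not\ni 1$. Given a free Borel action of $\Gamma$ on a standard Borel space $X$, the \textit{Schreier graph} $G(X,S)$ joins $x$ to $sx$ for $s\in S$. We use the same notation when $S$ does not generate. The least number of colors in a Borel proper edge coloring of $G$ is written $\chi_B'(G)$. Clearly $\chi_B'(G(X,S))\geq |S|$.

We will assume the following condition, which is implied by the hypotheses of either theorem of \cite{W}.
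\begin{itemize}
\item[$(*)$] The set of elements of $S$ of odd order is closed under conjugation by $\Gamma$.
\end{itemize}
Our main result is proved in Sections \ref{sec:tf} and \ref{sec:torsion}. The trivial group counts as cyclic.

\begin{theorem}\label{th:main}
Let $(\Gamma,S)$ be a marked group satisfying $(*)$. Suppose $\Gamma$ has a finite normal subgroup $\Delta$ such that $\Gamma/\Delta$ is torsion-free, nilpotent, and not cyclic. Then $\chi_B'(G(X,S))=|S|$ for every free Borel action $\Gamma\curvearrowright X$.
\end{theorem}

For example, every free Borel action of the Heisenberg group with its two standard generators has a Borel 4-edge coloring. Theorem \ref{th:main} leads to the following classification, whose abelian case is the Borel part of \cite[Theorem 2]{W}.

\begin{theorem}\label{th:nil}
Let $(\Gamma,S)$ be a nontrivial nilpotent marked group satisfying $(*)$, with torsion subgroup $\Delta$.
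\begin{enumerate}
\item If $\Gamma/\Delta$ is cyclic and $|\Delta|$ is odd, then $\chi_B'(G(X,S))=|S|+1$ when $X$ is the free part of the Bernoulli shift $2^\Gamma$.
\item Otherwise, $\chi_B'(G(X,S))=|S|$ for every free Borel action $\Gamma\curvearrowright X$.
\end{enumerate}
\end{theorem}

For bipartite graphs we can also treat the finite extensions of $\Z$ which are not nilpotent.

\begin{theorem}\label{th:Z}
Let $(\Gamma,S)$ be a marked group with bipartite Cayley graph. Suppose $\Gamma/\Delta\cong\Z$ for a finite normal subgroup $\Delta$ of even order. Then $\chi_B'(G(X,S))=|S|$ for every free Borel action $\Gamma\curvearrowright X$.
\end{theorem}

Problem 4 of \cite{W} asks whether the first theorem of that paper can be tight for a group which is not a finite extension of $\Z$. Theorem \ref{th:main} shows that this never happens for finite-by-nilpotent groups. We do not settle the problem for arbitrary groups; see Section \ref{sec:open}.

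Several general upper bounds have appeared since \cite{W}. For Borel graphs of maximum degree $d$ and asymptotic separation index 1, Bowen and Weilacher \cite{BW} obtained $d+1$ colors in the bipartite case, and Qian and Weilacher \cite{QW} obtained $d+2$ in general. Bernshteyn and Dhawan \cite{BD} obtained $d+1$ for graphs of subexponential growth. So for our groups the remaining question is whether the answer is $|S|$ or $|S|+1$. For $\Z^d$ with its standard generators this was answered independently in \cite{GR}; see also \cite{BHT}. A recent preprint of Murray \cite{Mu} considers bipartite Schreier graphs having a generator of finite order, and states Theorem \ref{th:Z} when $S\cap\Delta\neq\emptyset$. For the corresponding question about measurable perfect matchings see \cite{BKS}, and for finite nilpotent groups see \cite{St,Ab}. We do not use these results.

We follow \cite{W,GR} in passing between periodic colorings by letting one generator borrow colors from another. In an abelian group this is done around a square. In a nilpotent group there may be no squares, and we use instead a long alternating cycle built along the lower central series. Such a cycle is usable only where the nearby lines are suitably colored. We arrange this by choosing the periodic coloring at random.

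\section{Asymptotic separation index and local equivalence}

Write $B(U,r)$ for the set of vertices within distance $r$ of $U$, and $G^{\leq r}$ for the graph joining distinct vertices at distance at most $r$. A locally finite Borel graph $G$ on $X$ has \textit{asymptotic separation index at most 1} if for every $r$ there is a Borel partition $X=U_0\sqcup U_1$ such that both graphs $G^{\leq r}\res U_i$ have finite components.

\begin{theorem}[\cite{CJMST}]\label{th:asi}
The Schreier graph of a free Borel action of a finitely generated group of polynomial growth, in particular of a nilpotent one, has asymptotic separation index at most 1.
\end{theorem}

We allow $S$ to be a multi-set, in which case $G(X,S)$ has parallel edges. Choices made on the finite components of a Borel graph can always be made in a Borel way, by taking the first option with respect to a Borel linear order on $X$. We do so without comment.

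The next theorem is needed only when $\Gamma/\Delta\cong\Z$. Numbering in \cite{W} refers to the arXiv version.

\begin{theorem}[{\cite[Corollaries 2, 3 and Section 4.3]{W}}]\label{th:W}
Let $\Gamma\curvearrowright X$ be a free Borel action, where $\Gamma/\Delta\cong\Z$ and $\Delta$ is finite.
\begin{enumerate}
\item For every marking $S$, $\chi_B'(G(X,S))\leq |S|+1$.
\item If $S\cap\Delta\neq\emptyset$ and $G(\Delta,S\cap\Delta)$ is $|S\cap\Delta|$-edge colorable, then $\chi_B'(G(X,S))=|S|$.
\item If $\Gamma=\Z/2\times\Z$ and $S$ is a finite symmetric generating multi-set of elements of infinite order, then $\chi_B'(G(X,S))=|S|$.
\end{enumerate}
\end{theorem}

The Cayley graph $G(\Gamma,S)$ is defined by left multiplication, so right translations are automorphisms of it. Call two proper edge colorings of it \textit{close} if the edges where they differ form a graph whose components have bounded size. Call them \textit{locally equivalent} if they are joined by a finite sequence of proper colorings, each close to the next. Right translations preserve these relations. The following two lemmas abstract the method of protocols and transitions in \cite[Section 4.2]{W}.

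\begin{lemma}\label{lem:glue}
If $c$ and $c'$ are locally equivalent, there is an $r$ such that for every $U\subset\Gamma$, some proper coloring agrees with $c$ on the edges meeting $U$ and with $c'$ on the edges meeting $\Gamma\setminus B(U,r)$.
\end{lemma}

\begin{proof}
If $c$ and $c'$ are close, use $c$ on the components of disagreement which meet $U$, and $c'$ elsewhere. Each vertex sees only $c$ or only $c'$, and we can take for $r$ a bound on the sizes of the components.

Now suppose $r$ works for $c,c'$ and $r'$ works for $c',c''$. Let $c_1$ be given by the first pair and $U$, and $c_2$ by the second pair and $B(U,r)$. Both agree with $c'$ on the edges leaving $B(U,r)$. Using $c_1$ on the edges meeting $B(U,r)$ and $c_2$ elsewhere shows that $r+r'$ works for $c,c''$.
\end{proof}

\begin{lemma}\label{lem:borel}
Suppose a proper $k$-edge coloring of $G(\Gamma,S)$ has finitely many right translates, all locally equivalent. If $\Gamma\curvearrowright X$ is a free Borel action and $G=G(X,S)$ has asymptotic separation index at most 1, then $\chi_B'(G)\leq k$.
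\end{lemma}

\begin{proof}
A basepoint identifies an orbit with the Cayley graph, and changing the basepoint changes the identification by a right translation. So each orbit carries a well-defined finite set of copies of our coloring, which we call \textit{models}. Fix $r\geq1$ which works in Lemma \ref{lem:glue} for all pairs of models. Let $X=U_0\sqcup U_1$ be a Borel partition witnessing the hypothesis at scale $2r+1$. Then $G\res B(U_0,r)$ and $G\res U_1$ have finite components.

Choose a model $c_P$ for each component $P$ of the first graph, and use it on the edges meeting $P\cap U_0$. Choose a model $c_Q$ for each component $Q$ of the second, and use it on the edges meeting $Q\setminus B(U_0,r)$. No edge is colored twice, and the uncolored edges lie inside $A=B(U_0,r)\setminus U_0$.

A component of $G\res A$ is finite, and lies in a single $P$ and a single $Q$. Its edges to $U_0$ are colored by $c_P$, and its other outgoing edges by $c_Q$. By Lemma \ref{lem:glue} the coloring extends to this component. Choose such an extension on every component.
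\end{proof}

\section{Degree colorings for torsion-free nilpotent groups}\label{sec:tf}

Throughout this section $\Gamma$ is torsion-free, nilpotent, and not cyclic. We fix a list of $n$ nonidentity elements generating $\Gamma$, with repetitions allowed, and call its entries \textit{labels}. For each label $s$ and vertex $x$ there is an \textit{$s$-edge from $x$} to $sx$. We will prove the following.

\begin{prop}\label{prop:tf}
For every free Borel action of $\Gamma$, the resulting $2n$-regular multigraph has a Borel $2n$-edge coloring.
\end{prop}

An \textit{$s$-line} is a coset $\langle s\rangle x$ together with its $s$-edges. A \textit{phase} on it is a function $\varphi$ from its vertices to $\{\pm1\}$ with $\varphi(sy)=-\varphi(y)$. A phase gives the $s$-edge from $y$ the color $(s,\varphi(y))$. A \textit{pattern} $\varphi=(\varphi_s)_s$ is a choice of phase on every line. We identify it with the proper $2n$-edge coloring it defines.

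We use standard facts about finitely generated nilpotent groups \cite{Se}. Every subgroup is closed in the profinite topology. Writing $\gamma_k$ for the lower central series, if $\gamma_2/\gamma_3$ is finite then so is $\gamma_2$. Finally, we may regard $\Gamma$ as a group of unitriangular integer $d\times d$ matrices.

For $s\neq1$, write $g\parallel s$ if $\log g\in\Q\log s$, that is, if $g^u=s^v$ for some $u\neq0$ and $v$. The elements $g\parallel s$ form an abelian subgroup. Conjugation by $g$ is a unipotent linear map on matrices, so
\begin{equation}\label{eq:conj}
gsg^{-1}\parallel s\quad\text{implies}\quad gs=sg.
\end{equation}

\subsection{An alternating cycle}

Fix a label $a$. Since $\Gamma$ is not cyclic, there is a label $b$ such that $\Lambda=\langle a,b\rangle$ is not cyclic. If $\Lambda$ is abelian, it is free abelian on $a,b$. If not, then $\gamma_2=\gamma_2(\Lambda)$ is infinite, so $[a,b]$ has infinite order modulo $\gamma_3$. Bilinearity of commutators modulo $\gamma_3$ then shows that $a,b$ are independent modulo $\gamma_2$.

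In both cases we have a homomorphism $\pi:\Lambda\to\Z^2$ with kernel $\gamma_2$, $\pi(a)=(1,0)$ and $\pi(b)=(0,1)$. If $\pi(g)=(i,j)$, call $j$ the \textit{height} of $g$ and put $\chi(g)=(-1)^{i+j}$. In the nonabelian case, bilinearity also shows that no element of nonzero height commutes with $a$.

\begin{lemma}\label{lem:cycle}
There are $t\in\Lambda$ with $\langle a,t\rangle\cong\Z^2$, and a simple cycle $Z$ on $\Lambda$ alternating between $a$-edges and $b$-edges, with the following properties.
\begin{enumerate}
\item $Z$ consists of the $a$-edges from $1$ and from $t$, together with two paths $P,P'$, each joining $\{1,a\}$ to $\{t,at\}$.
\item Every $a$-edge of $P$ or $P'$ lies on a line $\langle a\rangle g$ with $ga\neq ag$, and no $a$-line contains edges of both $P$ and $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda$ is abelian, take $t=b$ and a square. Suppose it is not. Direct each $a$-edge away from its endpoint with $\chi=1$, and each $b$-edge away from its endpoint with $\chi=-1$. Directed walks then alternate between the two labels. For $k\geq2$, let $D_k$ be the directed graph induced on the elements of positive height in $\Lambda/\gamma_k$. We claim that $D_k$ is strongly connected.

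The graph $D_2$ is a half plane in which every unit square is a directed cycle, so the claim holds for $k=2$. Assume it for $k$. The group $A=\gamma_k/\gamma_{k+1}$ is central in $\Lambda/\gamma_{k+1}$. A closed walk $W$ in $D_k$ spells a word with some value $h(W)\in A$, and its lift to $D_{k+1}$ starting at $x$ ends at $h(W)x$. By centrality, $h(W)$ does not depend on the starting point of $W$, and $h$ is multiplicative when closed walks are spliced at a common vertex.

The group $A$ is generated by commutators of weight $k$ in $a,b$. Each of them can be traced as an undirected closed walk in $D_k$ by starting high enough. Hence $D_{k+1}$ is connected as an undirected graph. It remains to put each of its edges on a directed closed walk.

Right multiplication by $a$ preserves the underlying graph of $D_k$ and reverses all directions. So for a directed closed walk $W$, the walk $W^*$ obtained by running $Wa$ backwards is directed, and $h(W^*)=h(W)^{-1}$. Given an edge of $D_{k+1}$, take a directed closed walk $W$ through its image, and a vertex $v$ of $W$. Take a directed closed walk $V$ through $v$ and $va$. Both $V^*$ and $W^*$ pass through $va$, so $W,V,V^*,W^*$ can be spliced into one directed closed walk. Its value in $A$ is trivial, so it lifts to a directed closed walk through the given edge. This proves the claim.

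For large $k$, the claim says that the elements of $\Lambda$ of positive height induce a strongly connected graph. By symmetry so do those of negative height. Let $t\neq1$ lie in the last nontrivial term of the lower central series of $\Lambda$. It is central and $\pi(t)=0$, so $\langle a,t\rangle\cong\Z^2$. Let $Z$ be
\[
1\to a\to ba\rightsquigarrow bt\to t\to at\to b^{-1}at\rightsquigarrow b^{-1}\to1,
\]
where the two long arrows are shortest directed paths at positive and at negative heights respectively. This is a simple directed cycle. Property 2 holds because height is constant on $a$-lines.
\end{proof}

\subsection{Switching phases}

Put $\ell=\langle a\rangle$ and $\ell'=\langle a\rangle t$. Let $\Lc$ be the finite nonempty set of all other lines containing an edge of $Z$. Let $E$ be the set of edges of the lines in $\Lc\cup\{\ell,\ell'\}$. The next lemma uses $Z$ to change phase on $\ell$ and $\ell'$ while making only a finite change to the other lines.

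\begin{lemma}\label{lem:switch}
There are phases $\theta$ on the lines of $\Lc$ such that, for each $\sigma\in\{\pm1\}$, there is a proper coloring of $E$ with the following properties.
\begin{enumerate}
\item The colors at a vertex are the $(s,\pm1)$, where $s$ runs over the labels of the lines of $\Lc\cup\{\ell,\ell'\}$ through that vertex.
\item With finitely many exceptions, the edges of lines in $\Lc$ are colored according to $\sigma\theta$.
\item For $i<0$, the $a$-edges from $a^i$ and $a^it$ have colors $(a,\sigma\chi(a^i))$ and $(a,-\sigma\chi(a^it))$. For $i>0$ the same holds with $-\sigma$ in place of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $\sigma=1$, since we can then negate all signs. Paint the $a$-edges of $E$ red and its $b$-edges blue, and then exchange red and blue on $Z$. As $Z$ alternates, the number of red and of blue edges at each vertex is unchanged. So the monochromatic components are cycles and bi-infinite paths. We will orient each of them consistently. A red edge then gets the color $(a,\chi(x))$ and a blue edge the color $(b,\chi(x))$, where $x$ is its tail. This coloring is proper and satisfies 1. The finite cycles may be oriented arbitrarily.

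Each end of one of our lines is an end of exactly one monochromatic path, and all ends of these paths arise in this way. Form a graph $H$ on these ends by joining the two ends of each monochromatic path, and also the two ends of each line in $\Lc$. It is a union of two matchings, the first of which is perfect. So it consists of even cycles and two paths of odd length, whose endpoints are the four ends of $\ell$ and $\ell'$.

Deleting the edges of $Z$ from $\ell$ and $\ell'$ leaves four rays. Consider the two rays starting at the endpoints of $P$, the $b$-edges of $P$, and the edges outside $Z$ of the $a$-lines containing an edge of $P$. By Lemma \ref{lem:cycle}, these form a 2-regular red graph, hence a union of red components. The ends of this graph are closed under adjacency in $H$. Thus one path of $H$ joins the ends of the two rays at the endpoints of $P$, and the other does the same for $P'$. In particular, each path joins an end of $\ell$ to an end of $\ell'$.

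We can therefore properly label $H$ with ``incoming'' and ``outgoing'' so that both ends of $\ell$ are incoming and both ends of $\ell'$ are outgoing. Orient the monochromatic paths accordingly. This gives 3. Each line in $\Lc$ has one incoming and one outgoing end, so its two ends are colored according to a single phase. This gives 2.
\end{proof}

Call this coloring the \textit{$\sigma$-switch}. Fix a finite set $F\subset\Lambda$ containing $1,a,t,at$ and the endpoints of the exceptional edges in 2. Write each line of $\Lc$ as $\langle s\rangle g$ for a fixed $g\in\Lambda$, and denote it by $(s,g)$. Put $K=\langle a,t\rangle$.

We make these choices for every label $a$. The objects $b,t,\chi,\Lc,\theta,F,K$ all depend on $a$, although we suppress this in the notation. Let $\lambda$ be the largest size of any of the sets $\Lc$.

\subsection{A finite quotient}

We need a small quotient of $\Gamma$ in which many translates of each switch involve different lines.

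\begin{lemma}\label{lem:quotient}
There are an even $L$ and a constant $C$ such that, for all large $M$, some normal subgroup $N\leq\Gamma$ of index at most $M^C$ has the following properties for every label $a$.
\begin{enumerate}[(i)]
\item $N\cap K\subset\langle a^2,t^2\rangle$.
\item The order of $a$ modulo $N$ is at least $LM$, and $t^j\notin\langle a\rangle N$ for $0<j<4\lambda M$.
\item $F^{-1}F\cap\langle a\rangle N\subset\{a^k:|k|\leq L-2\}$.
\item For each label $s$, the sets $\langle s\rangle ga^{jL}N$ with $(s,g)\in\Lc$ and $0\leq j<M$ are pairwise distinct. Those with $s=a$ are disjoint from $KN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(s,g),(s,g')\in\Lc$, at most one integer $k$ satisfies $ga^kg'^{-1}\parallel s$. Indeed, two such integers would give $gag^{-1}\parallel s$. For $s=a$ this contradicts \eqref{eq:conj} and Lemma \ref{lem:cycle}. For $s=b$ it is ruled out by applying $\pi$. Choose an even $L$ larger than all these values of $|k|$, and such that $a^k\in F^{-1}F$ implies $|k|\leq L-2$.

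Since subgroups are profinitely closed, there is a finite index normal subgroup $N_0$ such that, for every label $a$:
\begin{itemize}
\item $a,t,at\notin\langle a^2,t^2\rangle N_0$;
\item no element of $F^{-1}F\setminus\langle a\rangle$ lies in $\langle a\rangle N_0$;
\item $gg'^{-1}\notin\langle s\rangle N_0$ for distinct $(s,g),(s,g')\in\Lc$;
\item $g\notin KN_0$ for $(a,g)\in\Lc$.
\end{itemize}
For the last item, note that $g\notin K$ because $g$ does not commute with $a$. Any normal subgroup $N\leq N_0$ satisfies (i), (iii), the last sentence of (iv), and the part of (iv) comparing sets with the same $j$.

Let $\Gamma(m)$ be the kernel of reduction of matrices modulo $m$. Its index is at most $m^{d^2}$. The entries of $d!\log h$ are integer polynomials in the entries of $h$. So if $h\in s^k\Gamma(m)$, then $d!\log h\equiv k\,d!\log s\pmod m$. In that case $m$ divides every $2\times2$ minor of the pair of vectors $d!\log h$, $d!\log s$.

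We apply this to $h=ga^{kL}g'^{-1}$, where $(s,g),(s,g')\in\Lc$ and $0<|k|<M$, and to $h=t^j$, $s=a$, where $0<j<4\lambda M$. In each case $h\parallel s$ fails, so some minor is nonzero. The entries of $\log h$ are polynomials in $k$ or $j$, so the minors are bounded by a fixed polynomial in $M$. Hence $h\notin\langle s\rangle\Gamma(m)$ when $m$ is a sufficiently large fixed power of $M$. Similarly $a^j\notin\Gamma(m)$ for $0<j<LM$, since $j\,d!\log a$ is nonzero and has entries smaller than $m$ in absolute value. Now $N=N_0\cap\Gamma(m)$ works.
\end{proof}

\subsection{Exchanging two lines}

Fix $L,M,N$ as in Lemma \ref{lem:quotient}. A pattern is \textit{periodic} if it is invariant under right translation by $N$. Say that $y\in\Gamma$ is a \textit{$\sigma$-site} for a label $a$ and a pattern $\varphi$ if, for every $(s,g)\in\Lc$, the value $\varphi_s(gy)$ is $\sigma$ times the value of $\theta$ at the vertex $g$ of that line. Say that $\varphi$ is \textit{rich at $(a,x)$} if the points $a^{jL}x$, $0\leq j<M$, include both a $1$-site and a $(-1)$-site. By (iv), this does not depend on the values of $\varphi_a$ on $KxN$.

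\begin{lemma}\label{lem:exchange}
Let $\varphi$ be periodic and rich at $(a,x)$, and suppose $\chi(t)\varphi_a(tx)=-\varphi_a(x)$. Let $\varphi'$ be obtained by negating $\varphi_a$ on $\langle a\rangle xN\cup\langle a\rangle txN$. Then $\varphi$ and $\varphi'$ are locally equivalent.
\end{lemma}

\begin{proof}
Let $\sigma=\varphi_a(x)$, and let $o$ be the order of $a$ modulo $N$, which is even by (i). No point is a site for both signs. By richness, periodicity and (ii), there are even integers $p,q$ with $L\leq q-p\leq o-L$ such that $a^px$ is a $\sigma$-site and $a^qx$ is a $(-\sigma)$-site. Put
\[
T=\bigcup_{p\leq i\leq q}Fa^ix,\qquad T'=\bigcup_{q\leq i\leq p+o}Fa^ix.
\]
Each of these sets injects into $\Gamma/N$. Indeed, suppose $fa^ixN=f'a^{i'}xN$ with $f,f'\in F$ and $|i-i'|\leq o-L$. By (iii), $f'^{-1}f=a^k$ with $|k|\leq L-2$. Then $o$ divides $k+i-i'$, so this number is $0$ and $fa^i=f'a^{i'}$.

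Modify $\varphi$ as follows. First use $\varphi'$ on the $a$-edges from $a^ix$ and $a^itx$ for $p<i<q$. Next translate the $\sigma$-switch on the right by $a^px$, and copy its colors onto the edges of $Ea^px$ inside $Fa^px$. Do the same with the $(-\sigma)$-switch at $a^qx$.

We check that the result is proper. By (iii), the sets $Fa^px$ and $Fa^qx$ are disjoint, and each meets the lines $\ell x,\ell'x$ only within $L-2$ steps of its own position $p$ or $q$. Our assumptions on signs and sites therefore say that each switch agrees with the surrounding coloring on its edges leaving the corresponding set. Part 1 of Lemma \ref{lem:switch} shows that it has no conflict with any other line.

This modification takes place inside $T$. The translates of $T$ by $N$ are disjoint, so we can perform all $N$-translates of the modification at once. We obtain a proper coloring $\psi$ which is close to $\varphi$.

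An edge where $\psi$ and $\varphi'$ differ is an $N$-translate either of an edge inside $Fa^px$ or $Fa^qx$, or of the $a$-edge from $a^ix$ or $a^itx$ for some $q\leq i\leq p+o$. So it lies inside an $N$-translate of $T'$. These translates are also disjoint, and so $\psi$ is close to $\varphi'$.
\end{proof}

\subsection{Random patterns}

A \textit{column} for the label $a$ is a set $KxN$, together with its $a$-edges. Let $u$ be the least positive integer with $t^u\in\langle a\rangle N$. By (i) and (ii), $u$ is even, $u\geq4\lambda M$, and $\chi$ is trivial on $K\cap N$. Modulo $N$ the column consists of $u$ lines. Choosing periodic phases on it amounts to choosing the $u$ signs
\[
\chi(t^j)\varphi_a(t^jx),\qquad 0\leq j<u.
\]
Call the column \textit{balanced} if half of these signs are $1$. This does not depend on the choice of $x$. Lemma \ref{lem:exchange} allows us to exchange two consecutive unequal signs.

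Let $\Omega$ be the finite set of periodic patterns in which all columns, for all labels, are balanced. It is invariant under right translation. Under the uniform measure on $\Omega$, different columns are independent. We can now prove Proposition \ref{prop:tf}.

\begin{proof}
Choose $\varphi\in\Omega$ uniformly. Condition on the phases of fewer than $\lambda M$ lines modulo $N$. Any other line then takes each of its two phases with probability at least $(u/2-\lambda M)/u\geq1/4$, where $u$ is the number of lines in its column.

Fix $a,x,\sigma$. By (iv), the events that $a^{jL}x$ is a $\sigma$-site, for $0\leq j<M$, concern disjoint sets of at most $\lambda$ lines modulo $N$. So the probability that none of them occurs is at most $(1-4^{-\lambda})^M$. Richness at $(a,x)$ depends only on $a$ and $xN$. Thus $\varphi$ is rich everywhere except with probability at most
\[
\varepsilon=2nM^C(1-4^{-\lambda})^M.
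\]

Let $\varphi,\varphi'\in\Omega$ be independent and uniform. List all $J\leq nM^C$ columns. Let $\varphi^j$ agree with $\varphi'$ on the first $j$ columns and with $\varphi$ on the others. Each $\varphi^j$ is uniform in $\Omega$. For large $M$ we have $(J+1)\varepsilon<1/2$, so with probability greater than $1/2$ all the $\varphi^j$ are rich everywhere.

Suppose this happens. The patterns $\varphi^{j-1}$ and $\varphi^j$ differ on at most one column, say with label $a$, and both are balanced there. So we can pass from one to the other by exchanges of consecutive unequal signs. Changes within this column do not affect richness at $(a,x)$ for $x$ in the column. Lemma \ref{lem:exchange} therefore applies to every exchange, and $\varphi$ is locally equivalent to $\varphi'$.

Thus two independent elements of $\Omega$ are locally equivalent with probability greater than $1/2$. It follows that some equivalence class contains more than half of $\Omega$. There is only one such class, so it is invariant under right translation. Any pattern in it has finitely many translates, all locally equivalent. Lemma \ref{lem:borel} and Theorem \ref{th:asi} finish the proof.
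\end{proof}

\section{Groups with torsion}\label{sec:torsion}

\subsection{Proof of Theorem \ref{th:main}}

Write $S=S_\infty\sqcup S_{\rm even}\sqcup S_{\rm odd}$ according to the orders of the elements. For $s\in S_{\rm even}$, the graph $G(X,\{s^{\pm1}\})$ consists of even cycles or single edges. So $G(X,S_{\rm even})$ has a Borel $|S_{\rm even}|$-edge coloring.

Let $\Delta$ be a finite normal subgroup. A \textit{block matching} for $\Delta$ is a Borel perfect matching of $G(X,S)$ which is a union of sets $\{\{x,sx\}:x\in y\}$, where $y$ is a $\Delta$-orbit and $s\in S\setminus\Delta$. The next lemma uses the doubling argument of \cite[Lemma 3]{W}; see also \cite{St}.

\begin{lemma}\label{lem:odd}
Assume $(*)$ and $S_{\rm odd}\subset\Delta$. If $Y$ is a block matching for $\Delta$, then $G(X,S_{\rm odd})\cup Y$ has a Borel $(|S_{\rm odd}|+1)$-edge coloring.
\end{lemma}

\begin{proof}
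We work separately on each matched pair of orbits $y,sy$. By $(*)$, the map $x\mapsto sx$ is an isomorphism between the graphs which $G(X,S_{\rm odd})$ induces on them. Color the first with $|S_{\rm odd}|+1$ colors by Vizing's theorem, and copy this coloring to the second. The same color is missing at $x$ and at $sx$, and we give it to $\{x,sx\}$.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume $(*)$ and $S\setminus\Delta=S_\infty\neq\emptyset$. Let $\overline S$ be the multi-set of images of $S_\infty$ in $\Gamma/\Delta$. If $G(X/\Delta,\overline S)$ has a Borel $|\overline S|$-edge coloring, then $\chi_B'(G(X,S))=|S|$.
\end{lemma}

\begin{proof}
Give the $s$-edge from $x$ the color of the $s$-edge from $\Delta x$. This splits $G(X,S_\infty)$ into $|S_\infty|$ block matchings. Use one of them in Lemma \ref{lem:odd}, give each of the others its own color, and color $G(X,S_{\rm even})$ with new colors. The total is $|S|$.
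\end{proof}

Theorem \ref{th:main} follows at once.

\begin{proof}
Since $\Gamma/\Delta$ is torsion-free, $S\setminus\Delta=S_\infty$. The group $\Gamma/\Delta$ acts freely on the standard Borel space $X/\Delta$. Apply Proposition \ref{prop:tf}, with one label for each inverse pair in $S_\infty$, and then Lemma \ref{lem:lift}.
\end{proof}

\subsection{Proof of Theorem \ref{th:nil}}

\begin{proof}
By Theorem \ref{th:main} we may assume that $\Gamma/\Delta$ is trivial or $\Z$.

Suppose $|\Delta|$ is odd. If $\Gamma$ is finite, its Cayley graph has no perfect matching, and Vizing's theorem gives statement 1. Otherwise the upper bound is Theorem \ref{th:W}(1), and the lower bound is the parity argument of \cite[Proposition 1]{W}, which we recall. Let $h:\Gamma\to\Z$ be the quotient map, and suppose there is a Borel perfect matching. Let $f(x)$ be the parity of the number of its edges leaving $\{gx:h(g)\leq0\}$. Every level of $h$ has odd size, so $f(gx)=f(x)+h(g)$ modulo 2. This contradicts the ergodicity of $h^{-1}(2\Z)$ for the Bernoulli measure.

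Suppose $|\Delta|$ is even. Let $\Delta^2$ be the subgroup generated by the squares in $\Delta$. Since $\Gamma$ is nilpotent, $\Delta^2[\Delta,\Gamma]$ is a proper subgroup of $\Delta$. Let $\Delta'$ be a subgroup of index 2 in $\Delta$ containing it. Then $\Delta'$ is normal in $\Gamma$ and contains $S_{\rm odd}$, and $\Gamma/\Delta'$ is $\Z/2$ or $\Z/2\times\Z$.

If $S\cap\Delta\subset\Delta'$, then $\Gamma/\Delta'=\Z/2\times\Z$, and Theorem \ref{th:W}(3) and Lemma \ref{lem:lift} finish the proof. Otherwise take $s\in S\cap(\Delta\setminus\Delta')$, which has even order. Each $\Delta$-orbit consists of two $\Delta'$-orbits. Choosing one of them, $y$, and taking the edges $\{x,sx\}$ for $x\in y$, gives a block matching for $\Delta'$. The remaining $s$-edges, if any, form a perfect matching. By Lemma \ref{lem:odd}, $G(X,S\cap\Delta)$ has a Borel $|S\cap\Delta|$-edge coloring. We are done if $\Gamma$ is finite, and otherwise Theorem \ref{th:W}(2) applies.
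\end{proof}

\subsection{Proof of Theorem \ref{th:Z}}

If $S\cap\Delta\neq\emptyset$, the theorem follows from K\H{o}nig's theorem and Theorem \ref{th:W}(2). So assume $S\cap\Delta=\emptyset$, and put $|S|=2n$. We will split the graph into two $n$-regular graphs with finite components. Colorings with finite monochromatic components are also used in \cite{BHT}.

Let $h:\Gamma\to\Z$ be the quotient map, and let $\chi:\Gamma\to\{\pm1\}$ be the homomorphism sending $S$ to $-1$. A \textit{cut} is a set $V$ with $\{h<j\}\subset V\subset\{h\leq j\}$ for some $j$. Since $h$ is strictly monotone along lines, each line has exactly one edge in the edge boundary $\partial V$. Let $q(V)$ be the sum, over the edges in $\partial V$, of the value of $\chi$ at the endpoint in $V$.

There is a cut $V$ with $q(V)=0$. If $\chi$ is nontrivial on $\Delta$, then $V=\{h<0\}$ works, since some right translation preserves it and negates $\chi$. Otherwise $\chi=(-1)^h$, and translation gives $q(\{h\leq0\})=-q(\{h<0\})$. Adding a vertex of level 0 to the cut increases $q$ by $2n$, so adding half of that level gives $q=0$. Fix such a $V$. Its right translates are also cuts with $q=0$.

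\begin{lemma}\label{lem:flow}
There is a $D$ such that the following holds whenever $h(g)\geq D$. Suppose each of $\partial V$ and $\partial(Vg)$ is painted entirely red or entirely blue. Then the edges inside $R=Vg\setminus V$ can be painted so that every vertex of $R$ meets $n$ red and $n$ blue edges.
\end{lemma}

\begin{proof}
Direct red edges from $\chi=1$ to $\chi=-1$, and blue edges the other way. For $Y\subset R$, let $\iota(Y)$ be the number of painted edges entering $Y$ minus the number leaving it. Both cuts have $q=0$, so $\iota(R)=0$. We claim that $|\iota(Y)|$ is at most the number $e(Y)$ of edges between $Y$ and $R\setminus Y$.

Let $B=2|\partial V|$ be the number of painted edges. The claim is clear if $e(Y)\geq B$, so suppose not. Fix a finite connected subgraph containing $\max_{s\in S}h(s)$ consecutive levels. For large $D$, the set $R$ contains $B$ disjoint translates of it. One of these has no edge between $Y$ and $R\setminus Y$. After replacing $Y$ by $R\setminus Y$ if necessary, it is disjoint from $Y$.

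Every line meets this translate. Starting from a painted edge with an endpoint in $Y$, follow its line into $R$ until it first meets the translate. These paths are edge-disjoint, and each leaves $Y$. This proves the claim.

By the max-flow min-cut theorem, the unit flow on the painted edges extends to a flow of absolute value at most 1 which is conserved at every vertex of $R$. Write its value in the direction from $\chi=1$ to $\chi=-1$ as $2w-1$. Then $w\in[0,1]$ is 1 on red edges, is 0 on blue edges, and sums to $n$ at every vertex of $R$. The graph is bipartite, so these constraints have an integer solution. Paint red the edges where that solution is 1.
\end{proof}

We now prove Theorem \ref{th:Z}.

\begin{proof}
By \cite[Proposition 4.2]{KST}, there is a Borel set $X_0\subset X$ which is maximal subject to the condition that distinct $x,gx\in X_0$ have $|h(g)|\geq2D$. Fix $g_0$ with $h(g_0)=D$. For each $x\in X_0$, paint $\partial(Vx)$ red and $\partial(Vg_0x)$ blue. In each orbit these cuts alternate, and continue forever in both directions. Apply Lemma \ref{lem:flow} to each finite region between consecutive cuts.

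The red and blue graphs are Borel, $n$-regular and bipartite. Their components are finite, since neither graph crosses the cuts of the other color. By K\H{o}nig's theorem each has a Borel $n$-edge coloring.
\end{proof}

\section{Open problems}\label{sec:open}

Our results suggest the following sharp form of \cite[Theorem 1]{W}.

\begin{prob}
Suppose $S$ has no element of odd order, and $\Gamma$ has no finite normal subgroup of odd order with quotient $\Z$. If $G(X,S)$ has asymptotic separation index at most 1, is $\chi_B'(G(X,S))=|S|$?
\end{prob}

We do not know the answer even for virtually abelian groups. Lemma \ref{lem:cycle} can fail for them. If $a(x,y)=(x+1,-y)$ and $b(x,y)=(x+1,1-y)$, then each product $a^{\pm1}b^{\pm1}$ lowers $y$ by 1, so there is no alternating cycle at all.

Condition $(*)$ entered only through Lemma \ref{lem:odd}.

\begin{prob}
Do Theorems \ref{th:main} and \ref{th:nil} hold without $(*)$?
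\end{prob}

\end{document}
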